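# Near windows and a single measurement in the fractional parabolic magnetic inverse problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** L. Li showed that exterior measurements determine the time-dependent magnetic and electric potentials of a fractional parabolic equation, provided both measurement sets are far from the domain and satisfy a midpoint condition. We show that, for a generic magnetic potential, measurements on any one exterior open set determine both potentials among all competitors. For coefficients analytic in time, any two exterior open sets suffice if the magnetic potential vanishes at one instant. For far sets we remove the midpoint condition, the sign condition and all time regularity, and we show that in Li's regularity class a single explicit input is enough. We also prove that Runge approximation, on which the earlier proofs rest, can fail for sets near the domain.

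## 1. Introduction

### 1.1 The problem

Let $n\ge1$ and $0<s<1$. Let $\Omega\subset\mathbb R^n$ be a nonempty bounded open set and $\Omega_e=\mathbb R^n\setminus\overline\Omega$. Let $\mathcal M=-\nabla\cdot M(x)\nabla$, with $M$ smooth, symmetric, bounded and uniformly elliptic, and let $\mathsf p_t$ be its heat kernel. Fix $c>0$ and put
$$J(x,y)=c\int_0^\infty \mathsf p_t(x,y)\,t^{-1-s}\,dt .$$
This is the kernel $2K$ of [1, 2]. The Gaussian bounds [14] give $J\asymp|x-y|^{-n-2s}$. For a real vector field $A$, extended by zero outside $\Omega$, set
$$R_A(x,y)=\cos\Big((x-y)\cdot A\big(\tfrac{x+y}2\big)\Big),\qquad 
\mathcal R_Au(x)=\mathrm{p.v.}\!\int\big(u(x)-R_A(x,y)u(y)\big)J(x,y)\,dy .$$
For real bounded $A(x,t)$ and $q(x,t)$ we consider
$$\partial_tu+\mathcal R_{A(t)}u+qu=0\ \text{ in }\Omega\times(0,T),\qquad u=g\ \text{ outside }\Omega,\qquad u|_{t=0}=0,$$
and the Dirichlet-to-Neumann map $\Lambda_{A,q}g=\mathcal R_Au|_{\Omega_e\times(0,T)}$.

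A *window* is a nonempty open subset of $\Omega_e$. Given windows $W_1,W_2$, the basic hypothesis is
$$\Lambda_{A_1,q_1}g=\Lambda_{A_2,q_2}g\ \text{ on }W_2\times(0,T)\quad\text{for all }g\in C_c^\infty(W_1\times(0,T)).\tag{H}$$
Write $(A_1,q_1)\sim(A_2,q_2)$ if $q_1=q_2$ and $A_1=\pm A_2$ almost everywhere. The sign may depend on $(x,t)$. Equivalent pairs define the same equation, so equivalence is the best possible conclusion.

### 1.2 Known results

To my knowledge, the best result for this equation is the following. We write $\mathbb B(x,r)$ for the open ball.

**Theorem (Li [1]).** *Let $n\ge2$ and let $\Omega\subset\mathbb B(0,r)$ be a Lipschitz domain. Let $A_j,q_j\in C^2([0,T];L^\infty)$, with $\operatorname{supp}A_j(t)\subset\Omega$ and $q_j\ge c_0>0$. Assume*
$$W_1\cap\mathbb B(0,3r)=W_2\cap\mathbb B(0,3r)=\emptyset,\qquad \tfrac12(W_1+W_2)\not\subset\Omega .$$
*Then (H) implies $(A_1,q_1)\sim(A_2,q_2)$.*

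Distance and midpoint conditions also appear in the elliptic analogue [3]. They are kept in the later version with a Caputo derivative [4], which allows coefficients continuous in time and has no sign condition. Both [1] and [4] describe them as necessary. Even when $A$ is known, [2] imposes a distance condition.

Arbitrary windows are allowed when $A=0$ [4, 5, 6], and for a different magnetic operator whose perturbation is supported in $\Omega\times\Omega$ [7, 8]. In those problems the kernel coupling the windows to $\Omega$ is known. Here, for windows near $\Omega$, that kernel contains the unknown $A$.

Single-measurement results are known for a scalar potential in the fractional Schrödinger equation [9] and for time-independent coefficients of diffusion equations [10].

### 1.3 New results

Put
$$\Omega^*=\{2p-z:\ p,z\in\overline\Omega\},$$
and call a window *far* if it is not contained in $\Omega^*$. If $\Omega\subset\mathbb B(0,r)$, then $\Omega^*\subset\overline{\mathbb B}(0,3r)$, so Li's windows are far.

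Fix an open set $\omega\subset\Omega$ and a Banach space $\mathcal Y$ with
$$C_c^\infty(\omega;\mathbb R^n)\subset\mathcal Y\subset L^\infty(\omega;\mathbb R^n),$$
the second inclusion being continuous. The main example is $\mathcal Y=L^\infty(\Omega;\mathbb R^n)$.

**Theorem 1 (generic potentials).** *For each integer $m\ge0$ there is a dense $G_\delta$ set $\mathcal G\subset C^m([0,T];\mathcal Y)$ with the following property. Let $A_1\in\mathcal G$, and let $A_2,q_1,q_2\in C^m([0,T];L^\infty(\Omega))$ be arbitrary. Suppose that $W_1\cap W_2\neq\emptyset$, or that at least one of the two windows is far. Then (H) implies $(A_1,q_1)\sim(A_2,q_2)$.*

In particular, $W_1=W_2$ may be any window, however small and however close to $\Omega$. The set $\mathcal G$ does not depend on the windows or on $q_1$, and $A_2$ need not be generic.

**Theorem 2 (two arbitrary windows).** *Let $\Omega$ be connected and let $W_1,W_2$ be any windows. Suppose that $A_j,q_j:[0,T]\to L^\infty(\Omega)$ are real analytic and that $A_1(\cdot,t_0)=0$ for some $t_0\in[0,T)$. Then (H) implies $(A_1,q_1)\sim(A_2,q_2)$.*

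This covers, for example, $A_1=\sin(\lambda t)\,a(x)$ with any $a\in L^\infty(\Omega;\mathbb R^n)$.

Call a ball $O\Subset\Omega_e$ *clear for $A$* if $A=0$ a.e. on $\frac12(O+\Omega)\times(0,T)$. A ball disjoint from $\Omega^*$ is clear for every $A$, and every far window contains such a ball.

**Theorem 3 (rough coefficients; one measurement).** *Suppose that there are balls $O_1\Subset W_1$ and $O_2\Subset W_2$, both clear for $A_1$. This holds in particular when both windows are far.*

*(a) If $A_j,q_j\in L^\infty(\Omega\times(0,T))$, then (H) implies $(A_1,q_1)\sim(A_2,q_2)$.*

*(b) There is a bounded input $g_*$, depending only on $O_1$ and $T$, with $g_*(t)\in C_c^\infty(W_1)$ for each $t$, such that the following holds. If $A_j,q_j\in C^1([0,T];L^\infty(\Omega))$ and*
$$\Lambda_{A_1,q_1}g_*=\Lambda_{A_2,q_2}g_*\quad\text{on }W_2\times(0,T),$$
*then $(A_1,q_1)\sim(A_2,q_2)$.*

Part (a) contains Li's theorem. It removes the midpoint condition, the sign condition, and all regularity in time and of $\partial\Omega$. Part (b) replaces Li's infinitely many inputs by one.

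The next result shows that $\Omega^*$ is the true threshold for the method of [1, 4].

**Proposition 4.** *Let $M=I$ and $y_0\in\{2p-z:p,z\in\Omega\}\setminus\overline\Omega$. There are a time-independent $A\in L^\infty(\Omega;\mathbb R^n)$ and a ball $O$ centred at $y_0$ such that, for every bounded $q$, the solutions with $g\in C_c^\infty(O\times(0,T))$ are not dense in $L^2(\Omega\times(0,T))$.*

**What is not proved.** I do not obtain uniqueness for all potentials and all windows at once. Theorem 1 uses the fact that a typical $C^m$ potential is no smoother in time than $C^m$. General time-independent potentials with near windows remain open, as do generic potentials with two disjoint near windows.

## 2. Preliminaries

### 2.1 The forward problem

Let $X=L^2(\Omega)$, with inner product $\langle\cdot,\cdot\rangle$, and let $V$ be the closure of $C_c^\infty(\Omega)$ in $H^s(\mathbb R^n)$. Let $L\ge0$ be the self-adjoint operator on $X$ with form $\frac12\iint|u(x)-u(y)|^2J\,dx\,dy$ and form domain $V$.

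We have $\mathcal R_A=\mathcal R_0+\Theta_A$, where $\Theta_A$ has the symmetric kernel $J(1-R_A)=O(|x-y|^{2-n-2s})$. By Schur's test and the cosine series, $A\mapsto\Theta_A$ is an everywhere convergent power series from $L^\infty$ to the bounded operators on $L^2$ of any bounded set.

For a ball $O\Subset\Omega_e$ define $B_A^O:L^2(O)\to X$ by
$$B^O_A\eta(z)=\int_OJ(z,y)R_A(z,y)\eta(y)\,dy .$$
Given balls $O_1\Subset W_1$ and $O_2\Subset W_2$, put
$$P(t)=1_\Omega\Theta_{A(t)}1_\Omega+q(t),\qquad B(t)=B^{O_1}_{A(t)},\qquad C(t)=\big(B^{O_2}_{A(t)}\big)^* .$$
These operators are bounded and $P(t)$ is self-adjoint. They inherit $C^m$ or analytic dependence on $t$ from the coefficients. A subscript $j=1,2$ refers to $(A_j,q_j)$, while $B_0,C_0$ correspond to $A=0$. We write
$$D=P_1-P_2 .$$

For $g$ supported in $\overline O_1$, the solution is $u=g+w$, where
$$w'+Lw+Pw=Bg,\qquad w(0)=0 .$$
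By standard parabolic theory this has a unique solution in $L^2(0,T;V)\cap H^1(0,T;V^*)$ for every $g\in L^2$, namely
$$w(t)=\int_0^tU(t,\tau)B(\tau)g(\tau)\,d\tau .$$
Here $U$ is obtained by Picard iteration from
$$U(t,\tau)f=e^{-(t-\tau)L}f-\int_\tau^te^{-(t-\sigma)L}P(\sigma)U(\sigma,\tau)f\,d\sigma .$$
The family $U$ is bounded and jointly strongly continuous, and $U(t,\sigma)U(\sigma,\tau)=U(t,\tau)$. Since $L$ and $P$ are self-adjoint, the adjoints form the evolution family of the time-reversed equation.

The integral equation and the spectral theorem show that $U(t,\tau)$ and $U(t,\tau)^*$ map $X$ into $V$ for $t>\tau$, and that
$$\|U(t,\tau)^*v-v\|\lesssim(t-\tau)^{1/2}\|v\|_V .\tag{1}$$
We also have Duhamel's formula
$$U_2(t,\tau)-U_1(t,\tau)=\int_\tau^tU_2(t,\sigma)D(\sigma)U_1(\sigma,\tau)\,d\sigma .\tag{2}$$
Finally, on $O_2$,
$$\Lambda_{A_1,q_1}g-\Lambda_{A_2,q_2}g=Eg-C_1w_1+C_2w_2,\qquad E=1_{O_2}(\Theta_{A_1}-\Theta_{A_2})1_{O_1}.\tag{3}$$

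### 2.2 Four lemmas

The first lemma is the antilocality property of [5, 6]. We need it for $L^2$ functions, so we include a proof, using the moment argument of [12].

**Lemma 5.** *For every ball $O\Subset\Omega_e$, the operator $(B_0^O)^*$ is injective. Equivalently, $B_0^O$ has dense range.*

*Proof.* Let $(B^O_0)^*f=0$ and $\varphi\in C_c^\infty(O)$, and put $u(t)=\int\varphi\, e^{-t\mathcal M}f$. Then
$$u^{(k)}(t)=(-1)^k\int(\mathcal M^k\varphi)\,e^{-t\mathcal M}f .$$
The Gaussian bound gives $|u^{(k)}(t)|\le c_ke^{-b/t}$ for some $b>0$. Since $\mathcal M^k\varphi\in C_c^\infty(O)$, the hypothesis gives $\int_0^\infty u^{(k)}t^{-1-s}dt=0$. Integrating by parts and setting $r=1/t$, we obtain
$$\int_0^\infty r^k\,u(1/r)\,r^{s-1}dr=0\qquad(k\ge0).$$
The Fourier transform of $1_{r>0}\,u(1/r)r^{s-1}$ is analytic in a strip and vanishes to infinite order at $0$. Hence $u=0$.

Thus $e^{-t\mathcal M}f=0$ on $O$ for all $t>0$. By subordination, the same holds for $v=e^{-t\sqrt{\mathcal M}}f$. The function $v$ solves the elliptic equation $\partial_t^2v-\mathcal Mv=0$ in $\mathbb R^n\times(0,\infty)$. Classical unique continuation gives $v=0$, so $f=0$. ∎

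For a pair of points $(x,y)$ we write $p=(x+y)/2$ and $\xi=x-y$.

**Lemma 6.** *(a) Let $Q,Q'$ be open, and let $\pi(p,\xi)$ be measurable and entire in $\xi$. If $\pi(p,\xi)=0$ for a.e. $(x,y)\in Q\times Q'$, then $\pi(p,\cdot)\equiv0$ for a.e. $p\in\frac12(Q+Q')$.*

*(b) Let $Z\subset\Omega$ be open. If $\langle D(t)f,f'\rangle=0$ for all $f,f'\in C_c^\infty(Z)$, then $A_1(t)=\pm A_2(t)$ and $q_1(t)=q_2(t)$ a.e. in $Z$.*

*Proof.* (a) For each $p\in\frac12(Q+Q')$, the corresponding $\xi$ form a nonempty open set. Apply Fubini's theorem and analyticity.

(b) Testing with functions of disjoint supports gives $R_{A_1}=R_{A_2}$ a.e. on $Z\times Z$. By (a), for a.e. $p\in Z$ we have $\cos(\xi\cdot A_1(p))=\cos(\xi\cdot A_2(p))$ for all $\xi$. The Hessians at $\xi=0$ give $A_1\otimes A_1=A_2\otimes A_2$, that is, $A_1=\pm A_2$. What remains of the hypothesis is $\int(q_1-q_2)ff'=0$, so $q_1=q_2$ in $Z$. ∎

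**Lemma 7.** *Hypothesis (H) implies*
$$C_1(t)U_1(t,\tau)B_1(\tau)=C_2(t)U_2(t,\tau)B_2(\tau)\tag{4}$$
*for a.e. $\tau<t$, and $C_1(t)B_1(t)=C_2(t)B_2(t)$ for a.e. $t$. If the coefficients are continuous in time, (4) holds for all $\tau\le t$.*

*Proof.* Take $g=\psi(t)\eta(y)$ in (3) and pair with $\zeta\in L^2(O_2)$. This gives
$$e(t)\psi(t)=\int_0^tk(t,\tau)\psi(\tau)\,d\tau .$$
Here $e=\langle E\eta,\zeta\rangle$, and $k$ is the corresponding matrix element of the difference of the two sides of (4). Both are bounded.

The right side defines a compact operator on $L^2(0,T)$, and a compact multiplication operator on this space is zero. So $e=0$, and then $k=0$ a.e. Using countable dense sets of $\eta$ and $\zeta$ gives (4).

For the second claim, apply (4) to $\eta$, average over $\tau\in(t-\varepsilon,t)$, and let $\varepsilon\to0$ at a Lebesgue point of both functions $B_j(\cdot)\eta$. ∎

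**Lemma 8.** *Suppose that at some time $B_1=B_0$, $C_1=C_0$ and $C_1B_1=C_2B_2$. Then at that time $B_2=B_0$ and $C_2=C_0$.*

*Proof.* The operator $C_0B_0-C_2B_2=0$ has kernel
$$\int_\Omega J(x,z)J(z,y)\big(1-R_{A_2}(x,z)R_{A_2}(z,y)\big)\,dz .$$
The integrand is nonnegative, so it vanishes a.e. Hence $|R_{A_2}|=1$ a.e. on $O_j\times\Omega$ for $j=1,2$. Lemma 6(a), applied to $\sin(\xi\cdot A_2(p))$, gives $A_2=0$ a.e. on $\frac12(O_j+\Omega)$. ∎

## 3. Proof of Theorem 1

We probe the equation with short oscillating inputs. For generic $A_1$ they resonate with the fine oscillations of $A_1$ in time, and produce approximately any prescribed state. An energy inequality then shows that, for states supported near the window, they produce the same state in the second system. This identifies the coefficients near the window, and we proceed outwards.

### 3.1 The generic set

Fix $m$. For an integer $N\ge1$ put $h=2^{-N}$. A *profile of order $N$* on a ball $O\Subset\Omega_e$ is a function
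$$\gamma(\sigma)=\eta+h^{-m}\Psi(\sigma),\qquad 0<\sigma<1,$$
where $\eta\in L^2(O)$ and $\Psi\in L^2(0,1;L^2(O))$ satisfy
$$\|\eta\|+\|\Psi\|\le N^{1/4},\qquad\int_0^1\sigma^r\Psi(\sigma)\,d\sigma=0\quad(r=0,\dots,m).$$
Given a profile, set
$$F_A(t)=\int_0^1B^O_{A(t+h\sigma)}\gamma(\sigma)\,d\sigma .$$

Let $\mathcal G$ consist of those $A\in C^m([0,T];\mathcal Y)$ with the following property. For every ball $O\Subset\Omega_e$, every $f\in X$, every rational $\tau\in(0,T)$ and every integer $k\ge1$, there are $N\ge k$ with $\tau+2/N<T$ and a profile of order $N$ on $O$ such that
$$\max_{1\le i\le N}\|F_A(\tau_i)-f\|<\frac1k,\qquad\text{where }\tau_i=\tau+\frac i{N^2}.\tag{5}$$

Let $\dot B_{A_*}[a]$ denote the derivative of $A\mapsto B_A^O$ at $A_*$ in the direction $a$. Its kernel is
$$-J(z,y)\sin(\xi\cdot A_*(p))\;\xi\cdot a(p),\qquad p=\tfrac{z+y}2,\quad \xi=z-y .$$

**Lemma 9.** *For every $A_*\in\mathcal Y$, the vectors $B^O_{A_*}\eta$ and $\dot B_{A_*}[a]\zeta$, with $\eta,\zeta\in L^2(O)$ and $a\in C_c^\infty(\omega;\mathbb R^n)$, span a dense subspace of $X$.*

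*Proof.* Let $\phi\in X$ be orthogonal to all of them, and extend it by zero. In the coordinates $(p,y)$, testing with $a(p)\zeta(y)$ shows that
$$\phi(z)\sin(\xi\cdot A_*(p))=0\quad\text{for a.e. }(p,y)\in\omega\times O .$$
The set where $A_*(p)\neq0$ and the sine vanishes is null, and $A_*=0$ outside $\omega$. Thus $\phi(z)A_*(p)=0$ for a.e. $(z,y)\in\Omega\times O$. It follows that $\phi(z)R_{A_*}(z,y)=\phi(z)$ a.e. Hence $(B_0^O)^*\phi=(B^O_{A_*})^*\phi=0$, and $\phi=0$ by Lemma 5. ∎

**Lemma 10.** *The set $\mathcal G$ is a dense $G_\delta$.*

*Proof.* In the definition it suffices to use balls with rational centre and radius, and $f$ in a countable dense set. For fixed $(O,f,\tau,k)$, the set of $A$ satisfying (5) for some admissible $N$ and profile is open. By Baire's theorem it remains to show that this set is dense.

Fix $A^0\in C^m([0,T];\mathcal Y)$ and put $A_*=A^0(\tau)$. By Lemma 9, choose
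$$f'=B^O_{A_*}\eta+\sum_{l=1}^d\dot B_{A_*}[a_l]\zeta_l\quad\text{with}\quad\|f'-f\|<\frac1{2k}.$$
Choose $\psi_1,\dots,\psi_d\in C_c^\infty(0,1)$, orthonormal in $L^2$ and orthogonal to the polynomials of degree at most $m$. Normalized $(m+1)$-st derivatives of disjoint bump functions will do. For $0<\varepsilon<1$ put
$$a(\sigma)=\sum_l\psi_l(\sigma)a_l,\qquad\Psi(\sigma)=\frac1\varepsilon\sum_l\psi_l(\sigma)\zeta_l,$$
$$A(t)=A^0(t)+\varepsilon h^m\sum_{i=1}^Na\Big(\frac{t-\tau_i}h\Big).$$
For large $N$ the summands have disjoint supports, so $\|A-A^0\|_{C^m}\lesssim\varepsilon$ uniformly in $N$. For fixed $\varepsilon$ and large $N$, the function $\gamma=\eta+h^{-m}\Psi$ is a profile of order $N$.

At $t=\tau_i+h\sigma$ we have
$$B^O_{A(t)}=B^O_{A^0(t)}+\varepsilon h^m\dot B_{A^0(t)}[a(\sigma)]+O(\varepsilon^2h^{2m}).$$
Therefore
$$F_A(\tau_i)=\int_0^1\Big(B^O_{A^0(t)}\eta+\varepsilon\dot B_{A^0(t)}[a(\sigma)]\Psi(\sigma)\Big)d\sigma+h^{-m}\int_0^1B^O_{A^0(t)}\Psi(\sigma)\,d\sigma+O(\varepsilon).$$

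Let $N\to\infty$ with $\varepsilon$ fixed. The first integral tends to $f'$, by orthonormality of the $\psi_l$. The second term tends to $0$, by the moment conditions and the uniform continuity of $\partial_t^mB^O_{A^0(t)}$. Both limits are uniform in $i$. Taking first $\varepsilon$ small and then $N$ large gives (5), with $A$ arbitrarily close to $A^0$. ∎

### 3.2 Two estimates

In the rest of this section, implicit constants may depend on the $C^m$ norms of the coefficients, but not on $N$ or on the profile.

**Lemma 11.** *There is $\kappa=\kappa(m)$ such that, for $0<d\le1$,*
$$\|U(\cdot,\tau)f\|_{C^{m,1/2}([\tau+d,T];X)}+\|U(t,\cdot)^*f\|_{C^{m,1/2}([0,t-d];X)}\lesssim d^{-\kappa}\|f\| .$$

*Proof.* Suppose that $u'+Lu=G$ on $(-\infty,T)$, with $u=G=0$ before time $\tau$. The energy estimate gives $\|u'\|_{L^2(X)}\le\|G\|_{L^2(X)}$. Since the solution operator commutes with $\partial_t$, it follows that
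$$\|u\|_{H^{j+1}(X)}\lesssim\|G\|_{H^j(X)} .$$

Let $v=U(\cdot,\tau)f$. Choose cutoffs $\chi_0,\dots,\chi_m$ that vanish near $(-\infty,\tau]$ and equal $1$ on $[\tau+d,\infty)$. Require $|\chi_j^{(r)}|\lesssim d^{-r}$ and $\chi_{j-1}=1$ on $\operatorname{supp}\chi_j$, where $\chi_{-1}=1$. Then
$$(\partial_t+L)(\chi_jv)=(\chi_j'-\chi_jP)\,\chi_{j-1}v .$$
By induction, $\|\chi_mv\|_{H^{m+1}(X)}\lesssim d^{-\kappa}\|f\|$. The embedding $H^{m+1}\subset C^{m,1/2}$ gives the first bound, and time reversal gives the second. ∎

**Lemma 12.** *Write $B(t)=B^O_{A(t)}$. For a profile of order $N$ and $v\in C^{m,1/2}([t,t+h];X)$, we have $\|F_A(t)\|\lesssim N^{1/4}$ and*
$$\Big|\int_0^1\big\langle\gamma(\sigma),(B^*v)(t+h\sigma)\big\rangle\,d\sigma-\langle F_A(t),v(t)\rangle\Big|\lesssim N^{1/4}h^{1/2}\|v\|_{C^{m,1/2}} .$$

*Proof.* Up to $O(h^m)$, the operator $B(t+h\sigma)$ equals its Taylor polynomial of degree $m-1$ (zero if $m=0$). The moment conditions give the first bound.

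For the second, normalize $\|v\|_{C^{m,1/2}}=1$. The difference to be estimated is $\int_0^1\langle\gamma,\Phi\rangle\,d\sigma$, where
$$\Phi(\sigma)=B(t+h\sigma)^*\big(v(t+h\sigma)-v(t)\big).$$
The second factor is $O(h^{1/2})$, which controls the contribution of $\eta$. That factor also equals its Taylor polynomial of degree $m$ up to $O(h^{m+1/2})$. Multiplying the two expansions shows that $\Phi$ is a polynomial in $\sigma$ of degree at most $m$, plus $O(h^{m+1/2})$. The moment conditions then control the contribution of $h^{-m}\Psi$. ∎

### 3.3 The comparison lemma

**Lemma 13.** *Let $A_1\in\mathcal G$, and suppose that (4) holds with $O_1=O_2=O$, so that $C_j=B_j^*$. Let $f\in V$ satisfy*
$$B_1(t)^*f=B_2(t)^*f\quad\text{for all }t.\tag{6}$$
*Let $\tau\in(0,T)$ be rational. Let $v_1,v_2$ be $X$-valued functions of class $C^{m,1/2}$ near $\tau$, with $v_2(\tau)\in V$ and $B_1^*v_1=B_2^*v_2$ near $\tau$. Then*
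$$\langle v_1(\tau),f\rangle=\langle v_2(\tau),f\rangle .$$

*Proof.* Adding a constant $\lambda$ to both $q_j$ multiplies both $U_j$ by $e^{-\lambda(t-\tau)}$ and preserves (4). We may therefore assume that the $U_j$ are contractions.

By (5) there are profiles, along a sequence $N\to\infty$, such that the vectors $F_{j,i}=F_{A_j}(\tau_i)$ satisfy
$$\max_i\|F_{1,i}-f\|\to0 .$$
For the second system we know so far only that $\|F_{2,i}\|\lesssim N^{1/4}$.

*Step 1: the data determine cross correlations.* Let $i<l$ and $\theta=\tau_l-\frac1{2N^2}$. For large $N$ we have $h\le\frac1{4N^2}$. Define
$$x_j=\int_0^1U_j(\theta,\tau_i+h\sigma)B_j(\tau_i+h\sigma)\gamma(\sigma)\,d\sigma,$$
$$y_j=\int_0^1U_j(\tau_l+h\sigma,\theta)^*B_j(\tau_l+h\sigma)\gamma(\sigma)\,d\sigma .$$
By (4), $\langle x_1,y_1\rangle=\langle x_2,y_2\rangle$.

Pair $x_j$ and $y_j$ with a unit vector, and apply Lemma 12 together with Lemma 11 for $d=\frac1{4N^2}$. This gives
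$$\|x_j-U_j(\theta,\tau_i)F_{j,i}\|+\|y_j-U_j(\tau_l,\theta)^*F_{j,l}\|\lesssim N^{2\kappa+1/4}\,2^{-N/2}.$$
Consequently, uniformly in $i<l$,
$$\langle U_2(\tau_l,\tau_i)F_{2,i},F_{2,l}\rangle=\langle U_1(\tau_l,\tau_i)F_{1,i},F_{1,l}\rangle+o(1)\le\|f\|^2+o(1).\tag{7}$$

*Step 2: an energy bound.* Put $z_0=0$ and
$$z_l=\sum_{i\le l}U_2(\tau_l,\tau_i)F_{2,i}=U_2(\tau_l,\tau_{l-1})z_{l-1}+F_{2,l}.$$
Since $U_2$ is a contraction,
$$\|z_l\|^2\le\|z_{l-1}\|^2+2\sum_{i<l}\langle U_2(\tau_l,\tau_i)F_{2,i},F_{2,l}\rangle+\|F_{2,l}\|^2 .$$
Sum over $l$ and use (7). The last terms contribute only $O(N^{3/2})$ in total, so
$$\limsup\|z_N/N\|\le\|f\| .\tag{8}$$

*Step 3: identification of the limit.* Let $\bar F_j=\frac1N\sum_iF_{j,i}$. Since $\tau_N-\tau_i\le1/N$, estimate (1) gives
$$|\langle z_N/N-\bar F_2,v\rangle|\lesssim N^{-1/4}\|v\|_V\qquad(v\in V).\tag{9}$$
By (6), $\langle\bar F_2,f\rangle=\langle\bar F_1,f\rangle\to\|f\|^2$. Hence $\langle z_N/N,f\rangle\to\|f\|^2$. Together with (8), this gives $z_N/N\to f$ in $X$. Using (9) again,
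$$\langle\bar F_2,v\rangle\to\langle f,v\rangle\quad\text{for every }v\in V.\tag{10}$$

*Step 4: conclusion.* Lemma 12 and the identity $B_1^*v_1=B_2^*v_2$ give
$$\langle F_{1,i},v_1(\tau_i)\rangle=\langle F_{2,i},v_2(\tau_i)\rangle+o(1),$$
uniformly in $i$. Replacing $v_j(\tau_i)$ by $v_j(\tau)$ costs $O(N^{1/4}N^{-1/2})$. Average over $i$, and use $\bar F_1\to f$ and (10). ∎

Estimating inaccessible states from the data, as in Steps 1 and 2, is in the spirit of Blagoveshchenskii's identity in the boundary control method [13].

### 3.4 Overlapping windows

Let $y_0\in W_1\cap W_2$ and $\rho_0=\operatorname{dist}(y_0,\Omega)$. Choose a ball $O\Subset W_1\cap W_2$ centred at $y_0$, of radius at most $\rho_0/2$. By Lemma 7, (4) holds with $O_1=O_2=O$.

Consider the following statement.

$(S_\rho)$: for every $t$, $A_1(t)=\pm A_2(t)$ and $q_1(t)=q_2(t)$ a.e. in $\Omega\cap\mathbb B(y_0,\rho)$.

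It is vacuously true for $\rho=\rho_0$. We show that $(S_\rho)$ implies $(S_{3\rho/2})$ for $\rho\ge\rho_0$.

Let $Z=\Omega\cap\mathbb B(y_0,3\rho/2)$. Then $\frac12(Z+O)\subset\mathbb B(y_0,\rho)$. Since both $A_j$ vanish outside $\Omega$, $(S_\rho)$ gives $R_{A_1(t)}=R_{A_2(t)}$ a.e. on $Z\times O$. Thus every function in $C_c^\infty(Z)$ satisfies (6). Fix $f,f'\in C_c^\infty(Z)$.

First fix $t$ and $\zeta\in L^2(O)$, and put
$$v_j(\tau)=U_j(t,\tau)^*B_j(t)\zeta\qquad(\tau<t).$$
These functions take values in $V$ and are locally $C^{m,1/2}$ by Lemma 11. The adjoint of (4) gives $B_1^*v_1=B_2^*v_2$. Lemma 13 and continuity therefore give
$$B_1(t)^*U_1(t,\tau)f=B_2(t)^*U_2(t,\tau)f\qquad(\tau\le t).$$

This identity allows a second application of Lemma 13, now to $v_j(t)=U_j(t,\tau)f$ with test function $f'$. We obtain
$$\langle(U_2-U_1)(t,\tau)f,f'\rangle=0\qquad(\tau\le t).$$
Divide by $t-\tau$ and use (2). In the limit, $\langle D(t)f,f'\rangle=0$ for every $t$. Lemma 6(b) gives $(S_{3\rho/2})$.

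Since $\Omega$ is bounded, finitely many steps prove $(A_1,q_1)\sim(A_2,q_2)$.

### 3.5 One far window

We first note a unique continuation property. Let $A\in\mathcal G$, and let $v$ be locally $C^{m,1/2}$ on an open interval, with $(B^O_{A(t)})^*v(t)=0$ there. Lemma 12 and (5) give $\langle f,v(\tau)\rangle=0$ for all $f\in X$ and all rational $\tau$ in the interval. So $v=0$.

If $W_2$ is far, choose $O_2$ disjoint from $\Omega^*$. Then $C_1=C_2=C_0$ is injective, and (4) gives
$$U_1(t,\tau)B_1(\tau)=U_2(t,\tau)B_2(\tau).$$
Taking $t=\tau$ gives $B_1=B_2$. The unique continuation property, applied to $v(\tau)=(U_1-U_2)(t,\tau)^*f$, gives $U_1=U_2$.

If $W_1$ is far, choose $O_1$ disjoint from $\Omega^*$. Then $B_1=B_2=B_0$ has dense range, so $C_1U_1=C_2U_2$, and hence $C_1=C_2$. Applying the same property on $O_2$ to $v(t)=(U_1-U_2)(t,\tau)f$ gives $U_1=U_2$.

In both cases (2) gives $D=0$, and Lemma 6(b) completes the proof of Theorem 1. ∎

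## 4. Proof of Theorem 2

Choose any balls $O_j\Subset W_j$. By Lemmas 7 and 8, $B_j(t_0)=B_0$ and $C_j(t_0)=C_0$ for $j=1,2$. Since $B_0$ has dense range, (4) gives $C_1(t)U_1(t,t_0)=C_2(t)U_2(t,t_0)$. Put $G=C_1-C_2$. By (2),
$$G(t)U_1(t,t_0)=C_2(t)\int_{t_0}^tU_2(t,\sigma)D(\sigma)U_1(\sigma,t_0)\,d\sigma .\tag{11}$$

Suppose that $D\not\equiv0$, and let $(t-t_0)^\nu D_\nu$ be the first nonzero term of its Taylor series at $t_0$. After division by $(t-t_0)^{\nu+1}$, the right side of (11) converges strongly to $C_0D_\nu/(\nu+1)$. Also $U_1(t,t_0)\to I$ strongly. It follows successively that the Taylor coefficients $G_0,\dots,G_\nu$ vanish, and that
$$(\nu+1)\,G_{\nu+1}=C_0D_\nu .\tag{12}$$

The kernel of $G_{\nu+1}$ is $J(x,z)\,\pi\big(\frac{x+z}2,x-z\big)$, where
$$\pi(p,\xi)=\frac1{(\nu+1)!}\,\partial_t^{\nu+1}\Big[\cos(\xi\cdot A_1(p,t))-\cos(\xi\cdot A_2(p,t))\Big]_{t=t_0}.$$
This function is entire in $\xi$. Let $\mathcal N$ be the largest open set on which $\pi(p,\cdot)\equiv0$ for a.e. $p$. It contains $\Omega_e$. Let $Z$ be the set of points of $\Omega$ having a neighbourhood $Q\subset\Omega$ such that $D_\nu=0$ on $L^2(Q)$. We make two observations about a point $z\in\Omega$.

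**(i)** *If $\frac12(z+O_2)$ meets $\mathcal N$, then $z\in Z$.* There are a neighbourhood $Q$ of $z$ and a ball $O'\subset O_2$ with $\frac12(Q+O')\subset\mathcal N$. For $f\in L^2(Q)$, the function $G_{\nu+1}f$ vanishes on $O'$. By (12) and Lemma 5 applied to $O'$, we get $D_\nu f=0$.

**(ii)** *If $z\in Z$, then $\frac12(z+O_2)\subset\mathcal N$.* By (12), the kernel of $G_{\nu+1}$ vanishes a.e. on $O_2\times Q$. Now apply Lemma 6(a).

Write $O_2=\mathbb B(x_0,r)$. If $z\in\Omega$ satisfies $|z-x_0|<2\operatorname{dist}(x_0,\Omega)$, then $\frac12(z+x_0)\in\Omega_e$. So $Z\neq\emptyset$ by (i).

If $z\in Z$ and $z'\in\Omega$ satisfy $|z-z'|<r$, then $\frac12(z'+x_0)\in\frac12(z+O_2)$. So $z'\in Z$ by (ii) and (i). Thus $Z$ is open and closed in $\Omega$, and connectedness gives $Z=\Omega$. Hence $D_\nu=0$, a contradiction.

Therefore $D\equiv0$, and Lemma 6(b) completes the proof. ∎

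## 5. Proof of Theorem 3

### 5.1 Bounded measurable coefficients

Since the balls are clear for $A_1$, we have $B_1=B_0$ and $C_1=C_0$ for a.e. $t$. Lemmas 7 and 8 give $B_2=B_0$ and $C_2=C_0$ for a.e. $t$. By (4), Lemma 5 and strong continuity, $U_1=U_2$.

Thus $U_1(\cdot,\tau)f$ solves both equations, and $D(t)U_1(t,\tau)f=0$ for a.e. $t>\tau$. Use rational $\tau$ and a countable dense set of $f$, and let $\tau\uparrow t$. This gives $D(t)=0$ for a.e. $t$. Lemma 6(b) proves (a). ∎

### 5.2 One measurement

Choose distinct times $t_k\in(0,T)$ and functions $\eta_k\in C_c^\infty(O_1)$ with two properties:

- the $\eta_k$ span a dense subspace of $L^2(O_1)$;
- for each $k$, the set $\{t_l:\eta_l=\eta_k\}$ is dense in $(0,T)$.

Choose $c_k>0$ with $\sum_kc_k\|\eta_k\|_{C^k}<\infty$, and put
$$g_*(y,t)=\sum_kc_k\,1_{[t_k,T]}(t)\,\eta_k(y).$$
Sources singular on a dense set were used for the wave equation in [11]. Let $w_j$ be the interior solution of system $j$ with input $g_*$.

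**Lemma 14.** *Let $H_0,H_1,H_2$ be $C^1$ families of bounded operators such that*
$$H_0g_*=H_1w_1+H_2w_2\quad\text{for a.e. }t .$$
*Then $H_0=0$ and $H_1B_1+H_2B_2=0$ for all $t$.*

*Proof.* Both sides are right-continuous, so they agree on $(0,T)$. The right side is continuous, while the left side jumps by $c_kH_0(t_k)\eta_k$ at $t_k$. Hence $H_0(t_k)\eta_k=0$ for all $k$. The two properties above and continuity give $H_0=0$.

For either system, let $w^k$ be the solution with input $1_{[t_k,T]}\eta_k$. It vanishes up to time $t_k$. On $[t_k,T]$, let $v$ be the continuous solution of the Volterra equation
$$v(t)=e^{-(t-t_k)L}B(t_k)\eta_k+\int_{t_k}^te^{-(t-\sigma)L}\Big(B'(\sigma)\eta_k-P(\sigma)v(\sigma)-P'(\sigma)\!\int_{t_k}^\sigma\! v\Big)d\sigma .$$
Integration shows that $\int_{t_k}^tv$ satisfies the integral equation for $w^k$. Thus $w^k\in C^1([t_k,T];X)$, with right derivative $B(t_k)\eta_k$ at $t_k$. By Gronwall's inequality, its Lipschitz constant is $O(\|\eta_k\|)$.

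By dominated convergence, $w=\sum_kc_kw^k$ has one-sided derivatives everywhere, and at $t_k$ they differ by $c_kB(t_k)\eta_k$. Comparing the one-sided derivatives of $H_1w_1+H_2w_2=0$ at $t_k$ gives
$$(H_1B_1+H_2B_2)(t_k)\,\eta_k=0\quad\text{for all }k .$$
The conclusion follows as it did for $H_0$. ∎

By (3), equality of the two measurements gives $Eg_*=C_1w_1-C_2w_2$. Lemma 14 yields $E=0$ and $C_1B_1=C_2B_2$. By Lemma 8, $B_j=B_0$ and $C_j=C_0$. Hence $C_0(w_1-w_2)=0$, and $w_1=w_2$ by Lemma 5.

Subtracting the two equations gives $Dw_1=0$. A second application of Lemma 14 gives $D(t)B_0=0$. Since $B_0$ has dense range, $D=0$. Lemma 6(b) proves (b). ∎

## 6. Proof of Proposition 4

Write $y_0=2p_0-z_0$ with $p_0,z_0\in\Omega$. Choose $a\in\mathbb R^n$ with $\cos(a\cdot(z_0-y_0))\ne1$. Let $A=a$ on $\{p\in\Omega:p<p_0\}$, where the inequality is coordinatewise, and let $A=0$ elsewhere.

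Use the coordinates $y=y_0-\varepsilon\alpha$ and $z=z_0+\varepsilon\beta$, with $|\alpha|,|\beta|\le3$ and $\varepsilon$ small. The midpoint $p_0+\varepsilon(\beta-\alpha)/2$ lies in the set where $A=a$ exactly when $\beta<\alpha$.

Let $\mathcal C$ be the Banach space of functions $\psi\in C^{n+2}(\mathbb R^n)$ supported in $\overline{\mathbb B}(0,3)$. For $\psi\in\mathcal C$ put $\phi(z)=(\partial_1\cdots\partial_n\psi)(\beta)$. Then
$$-\varepsilon^{-n}\int J(y,z)R_A(y,z)\phi(z)\,dz=\int_{\beta<\alpha}k\;\partial_1\cdots\partial_n\psi\,d\beta-\int J\;\partial_1\cdots\partial_n\psi\,d\beta,$$
where $k=J(y,z)\big(1-\cos(a\cdot(z-y))\big)$.

Both $k$ and $J$ are smooth functions of $(\varepsilon\alpha,\varepsilon\beta)$, and $k_0=k|_{\varepsilon=0}$ is a nonzero constant. Integrate by parts once in each variable. One resulting term is $k|_{\beta=\alpha}\,\psi(\alpha)$. Every other term is an integral of $\psi$, in some of the variables, against a derivative of $k$ or $J$, and so carries a factor $\varepsilon$. The right side therefore equals
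$$k_0(\psi+S_\varepsilon\psi)(\alpha),\qquad\text{where }\ \|S_\varepsilon\|_{\mathcal C\to C^{n+2}(\overline{\mathbb B}(0,3))}=O(\varepsilon).$$

Choose $\chi\in C_c^\infty(\mathbb B(0,2))$ equal to $1$ on $\mathbb B(0,1)$, and a nonzero $\psi_0\in\mathcal C$ vanishing on $\mathbb B(0,1)$. For small $\varepsilon$, a Neumann series gives a solution $\psi\in\mathcal C$ of
$$\psi+\chi S_\varepsilon\psi=\psi_0 .$$
This solution is nonzero and compactly supported, so $0\ne\phi\in C_c^2(\Omega)$. Also $\psi+S_\varepsilon\psi=0$ on $\mathbb B(0,1)$. Hence $(B^O_A)^*\phi=0$ for $O=\mathbb B(y_0,\varepsilon)$.

Finally, take $0\neq\theta\in C_c^\infty(0,T)$ and set
$$v=(-\partial_t+L+P)(\theta\phi)\in L^2(\Omega\times(0,T)).$$
By uniqueness for the adjoint problem with zero final value, $v\neq0$. Every solution with input $g\in C_c^\infty(O\times(0,T))$ satisfies
$$\int_0^T\langle w,v\rangle\,dt=\int_0^T\theta\,\langle B_A^Og,\phi\rangle\,dt=0 .$$
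So these solutions are not dense. ∎
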